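# Optimal Potential Magic Resources in Measurement-Based Quantum Computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The potential magic of a graph state is the largest stabilizer Rényi entropy that single-qubit measurements can leave on the unmeasured qubits. For n qubits arranged in d dimensions, it had been placed between order n^{(d−1)/d} and nT, where T is the largest magic of one qubit. We determine its optimum. First, k non-Pauli measurements on a stabilizer state produce at most kT of magic, for any bases and even under postselection. Hence no graph has potential magic above n log₃2 · T ≈ 0.631 nT. Random graphs attain this value within eight bits on average, and random nearest-neighbor graphs on d-dimensional lattices attain the same density as d grows. The method also shows that the exact q-qubit quantum Fourier transform needs more than 3.419q − 9 non-Pauli measurements, even with postselection. Stabilizer nullity cannot certify more than 2q.

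***Introduction —*** A graph state has no magic, so in measurement-based quantum computation (MQC) all magic enters through the measurements. Li *et al.* [1] described this with two quantities built on the stabilizer Rényi entropy (SRE) [2]. The invested magic is the total SRE of the measurement bases. The potential magic 𝒫 is the largest SRE that measurements can leave in the state. They argued that 𝒫 grows at least as n^{(d−1)/d} on d-dimensional graphs and gave the upper bound nT. They left open how 𝒫 depends on the graph and what connectivity maximizes it.

The obstacle is that 𝒫 maximizes over individual measurement branches. The SRE is monotone under deterministic stabilizer protocols [3], but it can increase on a branch, and even on average over branches [4]. Stabilizer nullity [5,6] does survive postselection. It allows one bit per non-Pauli measurement, which gives only 𝒫 ≤ n/2 bits ≈ 0.855 nT. Recent fidelity-dependent cost bounds based on SREs also do not exceed the nullity [7]. The sharper rate log(4/3) per T gate is known for unitary circuits [8,9], but it does not hold for general measurement bases. Magic and randomness induced by measurements have also been studied in random ensembles [10,11].

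Here we prove the sharp rate log(3/2) per measurement on every branch, and use it to find the optimal potential magic. The main tool is a covering argument for the support of the Bell sampling distribution [12,13]. Proofs are in the Supplementary Material.

***Review of MQC —*** Let G be a graph on n vertices with adjacency matrix Γ over 𝔽₂, and let |G⟩ be its graph state. We measure a set A of a qubits and keep the set B of the other m = n − a. A *branch* is a nonzero vector

$$|\psi\rangle=\Big(\bigotimes_{v\in A}\langle\phi_v|\Big)|G\rangle ,\tag{1}$$

where the φ_v are single-qubit pure states. Every run of an adaptive pattern has this form. A measurement is *non-Pauli* if φ_v is not a Pauli eigenstate.

Logarithms are to base 2 unless marked. The SRE of a normalized m-qubit state is

$$\mathbb M_2(\psi)=-\log\Pi(\psi),\qquad \Pi(\psi)=2^{-m}\sum_P\langle\psi|P|\psi\rangle^4,$$

where P runs over Pauli strings. For a branch, 𝕄₂ refers to the normalized vector. The SRE is Clifford invariant, additive, and at most m [2]. Its single-qubit maximum is T = log(3/2), attained at the eight *T-type* states with Bloch vectors (±1,±1,±1)/√3.

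***Invested Magic Resources and Lower Bound for the Quantum Fourier Transform —*** One might expect the SRE of a branch to be at most the invested magic. This fails. Take a star with k leaves and measure each leaf in the Y–Z plane at angle π/(4k) from the Z axis. The center acquires SRE log(4/3), while the invested magic is O(1/k). What can be bounded is the gain per non-Pauli measurement.

Expand two copies of ψ in the Bell basis, with coefficients

$$\tilde\psi(u,z)=2^{-m/2}\sum_{x\in\mathbb F_2^m}(-1)^{z\cdot x}\psi(x)\psi(x+u).\tag{2}$$

**Theorem 1.** *Let ψ be a normalized branch with k non-Pauli measurements. Then*

$$|\operatorname{supp}\tilde\psi|\le 2^m(3/2)^k.\tag{3}$$

*For every normalized m-qubit state χ,*

$$|\langle\chi|\psi\rangle|^{8}\le(3/2)^k\,2^{-\mathbb M_2(\chi)}.\tag{4}$$

*In particular, 𝕄₂(ψ) ≤ kT.*

The last bound is attained by k disjoint edges, each measured at one end in a T-type basis. The theorem also covers postselected stabilizer circuits with k additional elements, each a pure single-qubit input, a rank-one single-qubit projection, or a Pauli rotation of any angle (Sec. II). By Eq. (4), preparing an m-qubit state of SRE m − O(1) with constant fidelity takes at least m/T − O(1) ≈ 1.71m such elements. Nullity is at most m.

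Reference [1] applied invested magic to the quantum Fourier transform (QFT). The approximate QFT is now known to have linear gate complexity [14]. For the exact QFT, a superlinear bound on two-qubit gates holds under a counting hypothesis [15]. For non-Clifford resources with postselection, the unconditional bounds we know come from nullity. Reference [5] obtains q − 2 on q qubits, and the nullity of the Choi state cannot exceed 2q. Equation (3) goes beyond this.

**Theorem 2.** *Let q ≥ 2. Suppose one branch of an MQC pattern implements a nonzero multiple of the QFT modulo 2^q. Then its number k of non-Pauli measurements satisfies*

$$k\ge\frac{2q-5}{\log(3/2)}>3.419\,q-9.$$

The graph, the bases and the success probability are unrestricted.

***Potential Magic Resources —*** Let 𝒫(G,A) be the largest SRE of a branch (1), and let 𝒫(G) = max_A 𝒫(G,A). This is the most permissive reading of the definition in Ref. [1], so upper bounds on it hold under any restriction of the measurement order.

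For lower bounds we use a more demanding quantity. Let $\overline{\mathcal P}(G)$ be the largest Born-averaged SRE after one nonadaptive round of single-qubit measurements, without postselection. Clearly $\overline{\mathcal P}\le\mathcal P$. Put

$$c_*=\log_3(3/2)=T\log_32\approx0.369 .$$

**Theorem 3.**

*(a) Every n-vertex graph satisfies 𝒫(G) ≤ c_\* n.*

*(b) A uniformly random n-vertex graph satisfies*

$$\mathbb E\,\overline{\mathcal P}(G)\ge c_*n-8 .$$

*(c) Let d ≥ 2 and n = L^d. Form G by keeping each edge of the cubic lattice {1,…,L}^d independently with probability 1/2. Then*

$$\mathbb E\,\overline{\mathcal P}(G)\ge\Big(c_*-\frac9d-\frac{10}L\Big)n .$$

Part (a) follows at once from Theorem 1. A branch has 𝕄₂ ≤ aT and 𝕄₂ ≤ n − a, so 𝕄₂ ≤ nT/(1+T) = c_\* n. The two constraints balance when a fraction log₃2 of the qubits is measured.

Parts (b) and (c) measure about this fraction in T-type bases. No branch exceeds c_\* n, so Markov's inequality shows that most graphs and most outcomes are nearly optimal, in (c) once d and L are large. Part (c) gives a sharp form to the suggestion in Ref. [1] that high dimension favors magic.

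For a specific graph, the cut-rank fixes the potential magic up to a constant factor.

**Proposition 4.** *Let r be the 𝔽₂-rank of the submatrix Γ[A,B]. Then*

$$rT\le\mathcal P(G,A)\le\log\frac{2^r+1}{2}.$$

*One nonadaptive round attains the lower bound on every outcome.*

A GHZ state, or a line cut into two segments, has r = 1. This recovers the value T found in Ref. [1]. Measuring a slab v₁ ≤ t of the full lattice gives r = L^{d−1}, so the exponent (d−1)/d is exact for such sweeps.

The exponent is a property of the sweep, however. Measuring the layers v₁ = 1, 3, …, 2⌊L/2⌋−1 makes Γ[A,B] block triangular with full row rank. Thus the full cluster state satisfies, in every dimension,

$$\lfloor L/2\rfloor L^{d-1}\,T\le\overline{\mathcal P}\le\mathcal P\le0.631\,nT.\tag{5}$$

The outputs in Theorem 3(b,c) are known once the outcomes are, but Pauli corrections need not bring them to one fixed state. Patterns with generalized flow (gflow) [16] do allow this correction, and their optimum is smaller.

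**Proposition 5.** *Let c_f = log(4/3)/log(8/3) ≈ 0.293. The largest output SRE of an n-vertex pattern with gflow and no input lies between c_f n − 4 and c_f n.*

This proposition adapts the rate log(4/3) of Refs. [8,9] to MQC. Compared with Theorem 3, it shows that general measurement bases yield about 26% more magic per qubit than gflow patterns.

***Discussion —*** Each non-Pauli measurement contributes at most T and each output qubit holds at most one bit. Random graphs meet both limits at once, up to an additive constant. Large potential magic does not by itself imply a computational advantage: Eq. (5) holds for the line, whose measurements are efficiently simulable by matrix product states.

Two questions remain open. We have not determined the density of potential magic for the undiluted cluster state, which Eq. (5) places between T/2 and 0.631T. Also, Theorem 2 concerns exact implementations, and we do not know whether its constant persists under approximation.

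---

# Supplementary Material

## I. Review of Bell Coefficients

The real vectors $2^{-m/2}\sum_x(-1)^{z\cdot x}|x,x+u\rangle$ form an orthonormal basis, which is a product over qubits. Equation (2) gives the coefficients of ψ⊗ψ in this basis. It is the joint eigenbasis of the operators P⊗P, so a Clifford unitary permutes the coefficients up to phases. The substitution x → x+u shows that $\tilde\psi(u,z)=0$ when u·z = 1.

Extend Π to unnormalized vectors by the same formula. Summing over the Z part of P gives

$$\Pi(\psi)=\sum_{x,u_1,u_2,u_3}\ \prod_{e\in\mathbb F_2^3}\mathcal C^{\,e_1+e_2+e_3}\,\psi(x+e_1u_1+e_2u_2+e_3u_3),\tag{S1}$$

where 𝒞 is complex conjugation. Summing $2^m|\tilde\psi|^4$ over (u,z) gives the same expression with exponent e₂+e₃. An invertible linear change of (u₁,u₂,u₃) relates the two. This proves the known identity (see Ref. [13])

$$\Pi(\psi)=2^m\sum_{u,z}|\tilde\psi(u,z)|^4.\tag{S2}$$

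The graph state has amplitudes $2^{-n/2}(-1)^{Q(x)}$, where Q(x) is the sum of x_v x_w over edges. Since Q(x) + Q(x+u) = Q(u) + x·Γu,

$$\tilde G(u,z)=2^{-n/2}(-1)^{Q(u)}\,\mathbf 1[z=\Gamma u].$$

Write ℓ_v(u) = (u_v, (Γu)_v) ∈ 𝔽₂², and let ℓ_B(u) collect these labels over B. Let f_v be the complex conjugate of φ_v. Contracting both copies of |G⟩ on A gives

$$\tilde\psi(b)=2^{-n/2}\sum_{u:\ \ell_B(u)=b}(-1)^{Q(u)}\prod_{v\in A}\tilde f_v(\ell_v(u)).\tag{S3}$$

For a single qubit f = (f₀,f₁),

$$\big(\tilde f(00),\tilde f(01),\tilde f(10),\tilde f(11)\big)=2^{-1/2}\big(f_0^2+f_1^2,\ f_0^2-f_1^2,\ 2f_0f_1,\ 0\big).$$

So $\tilde f$ is supported in Δ = {00, 01, 10}. For a Pauli eigenstate it is supported on two points.

Finally, let [b,b′] = b₁b′₂ + b₂b′₁ be the symplectic form on 𝔽₂². Symmetry of Γ implies

$$\sum_{v}[\ell_v(u),\ell_v(u')]=0\quad\text{for all }u,u'.\tag{S4}$$

## II. Proof of the Bound per Measurement (Theorem 1)

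For each Pauli-measured vertex, let D_v be the two-point support of $\tilde f_v$. For each of the k other measured vertices, let D_v be any two-point subset of Δ. There are 3^k choices of D = (D_v). Define

$$\Sigma_D=\{\ell_B(u):\ \ell_v(u)\in D_v\text{ for all }v\in A\}.$$

*Each Σ_D has at most 2^m elements.* Let σ_v be the sum of the two points of D_v. If Σ_D is nonempty, it is a translate of the linear space

$$K_D=\{\ell_B(u):\ \ell_v(u)\in\{0,\sigma_v\}\text{ for all }v\in A\}.$$

For any two vectors u, u′ satisfying these conditions, every term of Eq. (S4) with v ∈ A vanishes. Hence K_D is isotropic in a symplectic space of dimension 2m, and |K_D| ≤ 2^m.

*Each point of the support lies in at least 2^k of the sets Σ_D.* Suppose $\tilde\psi(b)\neq0$. Some u then contributes a nonzero term to Eq. (S3). At each non-Pauli vertex, ℓ_v(u) belongs to Δ, and so to two of its three two-point subsets. At each Pauli vertex it belongs to D_v.

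Double counting gives $2^k|\operatorname{supp}\tilde\psi|\le3^k2^m$, which is Eq. (3).

Now put $\Sigma=\operatorname{supp}\tilde\psi$. Two applications of Cauchy–Schwarz give

$$|\langle\chi|\psi\rangle|^2=|\langle\chi\otimes\chi|\psi\otimes\psi\rangle|\le\Big(\sum_{b\in\Sigma}|\tilde\chi(b)|^2\Big)^{1/2}\le\Big(|\Sigma|\sum_b|\tilde\chi(b)|^4\Big)^{1/4}.$$

Equations (3) and (S2) yield Eq. (4). Taking χ = ψ gives 𝕄₂(ψ) ≤ kT. ∎

*Extension to circuits.* A pure single-qubit input is obtained by projecting half of a Bell pair. A rotation e^{iθP} is obtained by controlling P on an ancilla |+⟩ and applying cos θ⟨0| + i sin θ⟨1| to the ancilla. Move these k projections to the end of the circuit. On any nonzero branch, what precedes them prepares a multiple of a stabilizer state. Every stabilizer state is local-Clifford equivalent to a graph state [17], so Theorem 1 applies.

## III. Bell Support of the Quantum Fourier Transform (Theorem 2)

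Applying the pattern to halves of q Bell pairs gives a branch proportional to the 2q-qubit Choi state

$$\Phi(x,y)=2^{-q}\omega^{xy},\qquad\omega=e^{2\pi i/2^q}.$$

Here x and y are q-bit integers with bits x_i and y_j, indexed from zero. We show that $|\operatorname{supp}\tilde\Phi|\ge2^{4q-5}$. Equation (3) with m = 2q then gives (3/2)^k ≥ 2^{2q−5}, as required. The argument uses a 2-adic valuation, a tool applied to magic differently in Ref. [5].

The Bell coefficient with label ((u,v),(ξ,η)) is proportional to

$$\sum_{x,y}(-1)^{\xi\cdot x+\eta\cdot y}\,\omega^{xy+(x\oplus u)(y\oplus v)},\tag{S5}$$

where dots denote bitwise inner products modulo 2. Consider the labels for which

- u and v are odd;
- ξ_{q−1} = η_{q−1} = 1;
- ξ·u + η·v = 0.

There are 2^{4q−5} such labels, because the last condition determines ξ₀. We claim that (S5) is nonzero for all of them.

The summand is invariant under (x,y) → (x⊕u, y⊕v), which flips x₀. It therefore suffices to consider the terms with x₀ = 0. Put $s_i=(-1)^{u_i}$ and $t_j=(-1)^{v_j}$. Then the exponent of ω equals

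$$uv+v\sum_is_i2^ix_i+u\sum_jt_j2^jy_j+\sum_{i,j}(1+s_it_j)2^{i+j}x_iy_j .$$

Up to the factor ω^{uv}, the restricted sum is

$$\sum_{x:\,x_0=0}\ \sum_y\ \prod_{i\ge1}\alpha_i^{x_i}\prod_{j\ge0}\beta_j^{y_j}\prod_{i\ge1,\,j\ge0}(1+\epsilon_{ij}x_iy_j),\tag{S6}$$

with

$$\alpha_i=(-1)^{\xi_i}\omega^{s_i2^iv},\qquad\beta_j=(-1)^{\eta_j}\omega^{t_j2^ju},\qquad\epsilon_{ij}=\omega^{(1+s_it_j)2^{i+j}}-1 .$$

Let ν be the valuation on ℤ[ω] at the prime 1−ω, with ν(1−ω) = 1. A root of unity ζ of order 2^{q−i}, with 0 ≤ i < q, satisfies ν(1−ζ) = 2^i.

The root −α_i has order 2^{q−i}. For i ≤ q−2 this holds because v is odd, and for i = q−1 it uses ξ_{q−1} = 1. The same applies to −β_j. Thus

$$\nu(1+\alpha_i)=2^i,\qquad\nu(1+\beta_j)=2^j .$$

Each ε_{ij} is either zero or has valuation 2^{i+j+1}. Since i ≥ 1, this exceeds 2^i + 2^j.

Expand the last product in (S6) over sets E of pairs (i,j), and sum over the bits. The empty set contributes ∏(1+α_i)∏(1+β_j), which is nonzero. For nonempty E, the factor 1+α_i or 1+β_j of each index touched by E is replaced by a unit, and the term gains the factor ∏_E ε_{ij}. The valuation gained strictly exceeds the valuation lost. So the empty set is the unique term of least valuation, and (S6) is nonzero. ∎

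## IV. Potential Magic for a Fixed Cut and for Patterns with Flow

**Proof of Proposition 4.** We use the bipartite normal form of stabilizer states [18]. Up to Clifford unitaries on A and on B, |G⟩ consists of r Bell pairs and qubits in |0⟩.

Every branch is therefore Clifford equivalent to χ⊗|0⟩^{⊗(m−r)} for some r-qubit state χ. The coefficients $\tilde\chi$ are supported on the 2^{r−1}(2^r+1) labels with u·z = 0. Equation (S2) and Cauchy–Schwarz give the upper bound.

For the lower bound, choose A′ ⊂ A indexing r independent rows of Γ[A,B]. Measuring A∖A′ in the Z basis deletes those vertices, up to Pauli operators. In the remaining state, A′ is maximally entangled with B, so the Clifford on A′ in the normal form can be moved to B. Now measure A′ in T-type bases. Every outcome leaves a Clifford image of r T-type states and m − r copies of |0⟩, whose SRE is rT. ∎

**Proof of Proposition 5.** In a pattern with gflow [16], each v ∈ A is measured in the Bloch plane orthogonal to some Pauli σ_v. Moreover, some stabilizer S of |G⟩ acts as σ_v on v and trivially on all earlier measured qubits.

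Just before v is measured, the current state ψ is still fixed by S = σ_v⊗K, where K is a signed Pauli string. Write ⟨φ_v| = ⟨s|e^{iθσ_v}, where s is the +1 eigenstate of a Pauli τ on v that anticommutes with σ_v. Then

$$\langle\phi_v|\psi\rangle=e^{i\theta K}\langle s|\psi\rangle,\qquad|s\rangle\langle s|\psi\rangle=\tfrac12(\tau+S)|\psi\rangle .$$

The operator (τ+S)/√2 is a Clifford unitary. So one measurement acts as a Clifford followed by one Pauli rotation.

Such a rotation fixes ⟨P⟩ when P commutes with K. It rotates the other expectation values in pairs, which at worst halves their sum of fourth powers. The commuting strings carry at least half of Π, because

$$\sum_{PK=KP}\langle P\rangle^4-\sum_{PK=-KP}\langle P\rangle^4$$

is the expectation of the positive semidefinite operator ∑_P P^{⊗4} in the state Kψ⊗ψ^{⊗3}. Each measurement therefore retains at least 3/4 of Π. Combining 𝕄₂ ≤ a log(4/3) with 𝕄₂ ≤ n − a gives 𝕄₂ ≤ c_f n.

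For the converse, take a = ⌊n/log(8/3)⌋, so that 2^{−m} ≤ (3/4)^a. Join each v ∈ A to an independent uniformly random subset y_v ∈ 𝔽₂^B, and add no other edges. Measure v in the basis ⟨0|e^{iπX/8}, ⟨1|e^{iπX/8}. The stabilizer generators at the vertices of A supply a gflow. Up to Pauli corrections, the output is

$$\psi(x)=2^{-m/2}\prod_{v\in A}\exp\big(\tfrac{i\pi}8(-1)^{y_v\cdot x}\big).$$

Equation (S1) gives

$$\Pi(\psi)=\mathbb E_{u_1,u_2,u_3}\prod_{v\in A}(-1)^{(y_v\cdot u_1)(y_v\cdot u_2)(y_v\cdot u_3)}.$$

For linearly independent u₁, u₂, u₃, each factor has mean 3/4 over y_v. The three vectors are dependent with probability at most 7·2^{−m}. Hence 𝔼Π ≤ 8(3/4)^a, and some graph has 𝕄₂ ≥ a log(4/3) − 3 ≥ c_f n − 4. ∎

## V. A Counting Bound on Potential Magic

For x ∈ 𝔽₂³∖{0}, put θ_x = 2/3 if x₂ ≠ x₃ and θ_x = 1/3 otherwise. Define a weight on 𝔽₂³×𝔽₂³ by

$$W(0,0)=1,\qquad W(x,0)=W(0,x)=W(x,x)=\theta_x\quad(x\ne0),$$

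and W = 0 elsewhere. Let g run over maps from the vertices to 𝔽₂³ that vanish on B, and set

$$\mathcal Z(G,A)=\sum_g\ \prod_{v\in A}W\big(g_v,(\Gamma g)_v\big)\prod_{v\in B}\mathbf 1[(\Gamma g)_v=0].$$

**Lemma 6.** *For every G and A, $\overline{\mathcal P}(G)\ge aT-\log\mathcal Z(G,A)$.*

*Proof.* Draw the φ_v independently and uniformly from the eight T-type states. We first show that the unnormalized vector (1) satisfies

$$\mathbb E\,\Pi(\psi)\le24^{-a}\mathcal Z(G,A).\tag{S7}$$

For the state with Bloch vector (1,1,1)/√3, the values of $\sqrt3\,\tilde f$ on 00, 01, 10 are e^{iπ/12}, e^{−iπ/12}, e^{iπ/4}. The other seven states arise by complex conjugation and by Pauli operators. The latter multiply $\tilde f$ by the characters of 𝔽₂², up to a global phase.

Consequently $\mathbb E\big[\tilde f(b_1)\tilde f(b_2)\overline{\tilde f(b_3)\tilde f(b_4)}\big]$ vanishes unless the four labels sum to zero. For the labels (b, b+s+t, b+s, b+t), write its modulus as μ(b;s,t)/9. For σ ≠ 0,

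$$\mu(b;0,0)=\mathbf 1[b\in\Delta],$$

$$\mu(b;\sigma,0)=\mu(b;0,\sigma)=2\mu(b;\sigma,\sigma)=\mathbf 1[b\in\Delta,\ b+\sigma\in\Delta].$$

The factor 2 arises because twice the phase difference between any two of the three values has cosine ±1/2. If s and t are linearly independent, one of the four labels is 11 and μ = 0.

Let 𝒮 = {u : ℓ_B(u) = 0}. Substitute Eq. (S3) into Eq. (S2), average, and take absolute values:

$$\mathbb E\,\Pi(\psi)\le2^{m-2n}9^{-a}\sum_{h,h'\in\mathcal S}\ \sum_{u\in\mathbb F_2^n}\ \prod_{v\in A}\mu\big(\ell_v(u);\ell_v(h),\ell_v(h')\big).$$

Expand $\mu(b;s,t)=\sum_r\hat\mu(r;s,t)(-1)^{[r,b]}$ over r ∈ 𝔽₂². Collect the labels r_v into two vectors r¹, r² ∈ 𝔽₂ⁿ that vanish on B. The sum over u equals 2ⁿ if r² = Γr¹ and vanishes otherwise. Thus r_v = ℓ_v(h₀) for some h₀ ∈ 𝒮.

The value of $\frac43|\hat\mu(r;s,t)|$ is 1 at the origin. It is θ_x at (r,s,t) = (x₁σ, x₂σ, x₃σ) for nonzero x and σ, and it is zero elsewhere. With g = (h₀,h,h′), this is exactly W(g_v,(Γg)_v). The prefactor becomes 2^{m−n}9^{−a}(3/4)^a = 24^{−a}, which proves (S7).

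Now fix a T-type basis on each measured qubit. Let ψ_o be the unnormalized vector for outcome o, and let p_o = ‖ψ_o‖². Then 𝕄₂(ψ_o) = 4 log p_o − log Π(ψ_o). The outcome entropy is at most a, so Jensen's inequality gives

$$\sum_op_o\mathbb M_2(\psi_o)=3\sum_op_o\log p_o-\sum_op_o\log\frac{\Pi(\psi_o)}{p_o}\ge-3a-\log\sum_o\Pi(\psi_o),$$

where outcomes of probability zero are omitted. By (S7), the mean of ∑_o Π(ψ_o) over uniformly random T-type bases is at most 12^{−a}𝒵. Some choice of bases therefore achieves −3a + a log 12 − log 𝒵 = aT − log 𝒵. ∎

We also need a finite inequality. For a subspace U ⊂ 𝔽₂³, define

$$W_U(x)=\max_{y_0\in\mathbb F_2^3}\ \sum_{y\in y_0+U}W(x,y).$$

**Lemma 7.** *For subspaces U and U′ of dimensions i and i′,*

$$\sum_{x\in U'}W_U(x)\le3^{(i+i')/2}.$$

*Proof.* The sum of θ_x over the nonzero points of an i-dimensional subspace is at most τ_i, where (τ₀,τ₁,τ₂,τ₃) = (0, 2/3, 5/3, 11/3).

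We have W_U(0) ≤ 1 + τ_i. This is clear for the coset U itself. Any other coset requires i ≤ 2 and contributes at most (2/3)2^i ≤ 1 + τ_i. For x ≠ 0, we have W_U(x) = θ_x(1 + 𝟏[x∈U]).

The sum is therefore at most 1 + τ_i + τ_{i′} + τ_{min(i,i′)}. This is symmetric in i and i′, and the ten cases are as follows.

| (i,i′) | 0,0 | 1,0 | 2,0 | 3,0 | 1,1 | 2,1 | 3,1 | 2,2 | 3,2 | 3,3 |
|---|---|---|---|---|---|---|---|---|---|---|
| bound | 1 | 5/3 | 8/3 | 14/3 | 3 | 4 | 6 | 6 | 8 | 12 |
| 3^{(i+i′)/2} | 1 | √3 | 3 | 3√3 | 3 | 3√3 | 9 | 9 | 9√3 | 27 |

The inequality holds in each column. ∎

## VI. Potential Magic of Random Graphs (Theorem 3(b))

Fix A of size a = ⌊n log₃2⌋, so that 3^a ≤ 2ⁿ. Suppose the values of g span a subspace U of dimension i. Then Γg also takes values in U. In a basis of U, the map g consists of i independent vectors of 𝔽₂ⁿ.

The matrix Γ is a uniformly random alternating form, and its law is invariant under changes of basis of 𝔽₂ⁿ. Prescribing Γg thus amounts to prescribing i columns of such a matrix, which contain in − i(i+1)/2 free entries. So for every y,

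$$\Pr[\Gamma g=y]\le2^{i(i+1)/2-in}.$$

Sum over all g and y that take values in U and vanish on B. By Lemma 7, the contribution of U to 𝔼𝒵 is at most

$$2^{i(i+1)/2-in}\Big(\sum_{x,y\in U}W(x,y)\Big)^a\le2^{i(i+1)/2-in}\,3^{ia}\le2^{i(i+1)/2}.$$

There are 1, 7, 7 and 1 subspaces of dimensions 0, 1, 2 and 3. Hence 𝔼𝒵 ≤ 1 + 14 + 56 + 64 = 135. Lemma 6 and Jensen's inequality give

$$\mathbb E\,\overline{\mathcal P}(G)\ge c_*n-T-\log135>c_*n-8.\qquad∎$$

## VII. Potential Magic of High-Dimensional Graphs (Theorem 3(c))

We bound 𝔼𝒵 by the partition function of a local spin model. We then estimate that partition function with a weighted version of Kahn's entropy method [19].

**The measured set.** Let Λ = {1,…,L}^d, λ = ½ log 3 and j = ⌊d log₃2⌋. Then λ < 1 and λj ≤ d/2.

Give v ∈ ℤ^d the color ∑_i i·v_i mod d. The d points v+e_i carry every color exactly once, and so do the d points v−e_i. Let Â ⊂ ℤ^d consist of the points having one of the j colors most frequent in Λ, and put A = Â∩Λ. Then a ≥ jn/d, so

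$$aT\ge c_*n-n/d.\tag{S8}$$

**Averaging over edges.** Extend g by zero outside A. For u ∈ ℤ^d, define

$$N(u)=\{u+e_1,\dots,u+e_d\}\cap A,\qquad U_u=\operatorname{span}\{g_w:w\in N(u)\}.$$

Note that |N(u)| ≤ j.

Fix g and visit the vertices of Λ in order of increasing coordinate sum. At v, reveal the edges from v to the points v+e_i. This determines (Γg)_v. Given all earlier edges, (Γg)_v is uniform on a coset of U_v.

The conditional mean of the factor of 𝒵 at v is thus at most W_{U_v}(g_v)/|U_v| for v ∈ A, and at most 1/|U_v| for v ∈ B. These bounds depend only on g, so they multiply:

$$\mathbb E\,\mathcal Z\le\mathcal Y:=\sum_g\ \prod_{w\in A}W_{U_w}(g_w)\prod_{v\in\Lambda}|U_v|^{-1}.$$

**The entropy estimate.** Now let g be random, with probability proportional to its term in 𝒴. Put D_u = 𝔼 dim U_u. With H denoting Shannon entropy,

$$\log\mathcal Y=H(g)+\sum_{w\in A}\mathbb E\log W_{U_w}(g_w)-\sum_{v\in\Lambda}D_v.\tag{S9}$$

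Assign to each u ∈ ℤ^d the weight

$$\kappa_u=\frac{1-\lambda\,\mathbf 1[u\in\hat A]}{d-\lambda j}\le\frac2d .$$

Exactly j of the d points w−e_i lie in Â. Hence the sets N(u) cover each w ∈ A with total weight one.

We use the fractional form of Shearer's inequality [20]. It states that if sets N(u) with nonnegative weights κ_u cover every index with total weight at least one, then H(X|Y) ≤ ∑_u κ_u H(X_{N(u)}|Y).

Let g^{(t)} be the restriction of g to the layer with coordinate sum t. The chain rule gives H(g) ≤ ∑_t H(g^{(t)} | g^{(t+1)}). Apply Shearer's inequality to each term, using the points u of layer t−1. For such u, the space U_u is a function of g_{N(u)}. For w ∈ N(u), the space U_w is a function of g^{(t+1)}. Since 𝔽₂³ has 16 subspaces, H(U_u) ≤ 4, and we obtain

$$H(g)\le\sum_{u:\,N(u)\ne\emptyset}\kappa_u\Big(4+\sum_{w\in N(u)}H(g_w\mid U_u,U_w)\Big).$$

For w ∈ N(u), the value g_w lies in U_u. Gibbs' inequality and Lemma 7 then give

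$$H(g_w\mid U_u,U_w)+\mathbb E\log W_{U_w}(g_w)\le\mathbb E\log\sum_{x\in U_u}W_{U_w}(x)\le\lambda(D_u+D_w).$$

Insert both estimates into Eq. (S9), using again that each w is covered with weight one:

$$\log\mathcal Y\le\sum_{u:\,N(u)\ne\emptyset}\kappa_u\big(4+\lambda|N(u)|D_u\big)-\sum_{v\in\Lambda}\big(1-\lambda\,\mathbf 1[v\in A]\big)D_v .$$

For u ∈ Λ, the inequality λj ≤ d − λj implies

$$\kappa_u\lambda|N(u)|\le1-\lambda\,\mathbf 1[u\in A].$$

So the net coefficient of D_u is nonpositive. The points of Λ therefore contribute at most 8n/d in total.

A point u ∉ Λ with N(u) ≠ ∅ has exactly one coordinate equal to zero and all others in {1,…,L}. There are at most dn/L such points. Each has |N(u)| = 1 and D_u ≤ 1, so it contributes at most 10/d. Altogether,

$$\log\mathbb E\,\mathcal Z\le\frac{8n}d+\frac{10n}L .$$

Lemma 6, Jensen's inequality and Eq. (S8) complete the proof. ∎

## References

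[1] G.-C. Li *et al.*, Invested and potential magic resources in measurement-based quantum computation, Phys. Rev. Lett. **135**, 160203 (2025); arXiv:2408.01980.

[2] L. Leone, S. F. E. Oliviero, and A. Hamma, Stabilizer Rényi entropy, Phys. Rev. Lett. **128**, 050402 (2022).

[3] L. Leone and L. Bittel, Stabilizer entropies are monotones for magic-state resource theory, Phys. Rev. A **110**, L040403 (2024).

[4] T. Haug and L. Piroli, Stabilizer entropies and nonstabilizerness monotones, Quantum **7**, 1092 (2023).

[5] M. Beverland, E. Campbell, M. Howard, and V. Kliuchnikov, Lower bounds on the non-Clifford resources for quantum computations, Quantum Sci. Technol. **5**, 035009 (2020).

[6] J. Jiang and X. Wang, Lower bound for the T count via unitary stabilizer nullity, arXiv:2103.09999.

[7] Stabilizer Rényi entropies for approximate state preparation cost, arXiv:2612.29507.

[8] C. Zhu *et al.*, Amortized stabilizer Rényi entropy of quantum dynamics, arXiv:2409.06659.

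[9] T. Haug, L. Aolita, and M. S. Kim, Probing quantum complexity via universal saturation of stabilizer entropies, arXiv:2406.04190.

[10] P. Niroula *et al.*, Phase transition in magic with random quantum circuits, Nat. Phys. **20**, 1786 (2024).

[11] H. Lóio *et al.*, Quantum state designs via magic teleportation, arXiv:2510.13950.

[12] A. Montanaro, Learning stabilizer states by Bell sampling, arXiv:1707.04012.

[13] T. Haug and M. S. Kim, Scalable measures of magic resource for quantum computers, arXiv:2204.10061.

[14] A. A. Mele, J. Eisert, and L. Bittel, Approximate quantum Fourier transform with linear gate complexity, arXiv:2612.35432.

[15] Z. Dong and X. Fan, Conditional and unconditional superlinear gate lower bounds for the quantum Fourier transform, arXiv:2612.20597.

[16] D. E. Browne, E. Kashefi, M. Mhalla, and S. Perdrix, Generalized flow and determinism in measurement-based quantum computation, New J. Phys. **9**, 250 (2007).

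[17] M. Van den Nest, J. Dehaene, and B. De Moor, Graphical description of the action of local Clifford transformations on graph states, Phys. Rev. A **69**, 022316 (2004).

[18] D. Fattal *et al.*, Entanglement in the stabilizer formalism, arXiv:quant-ph/0406168; M. Hein, J. Eisert, and H. J. Briegel, Multiparty entanglement in graph states, Phys. Rev. A **69**, 062311 (2004).

[19] J. Kahn, An entropy approach to the hard-core model on bipartite graphs, Combin. Probab. Comput. **10**, 219 (2001).

[20] M. Madiman and P. Tetali, Information inequalities for joint distributions, with interpretations and applications, IEEE Trans. Inf. Theory **56**, 2699 (2010).
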